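# Exact ballistics and critical gyroscopic drift of insulating domains with superclimbing boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** An insulating domain ("droplet") bounded by a transverse quantum fluid moves by passing matter along its superfluid boundary. This motion has been described to leading order in the deformation of a circle. We solve for it at arbitrary deformation, in two and three dimensions, for a general convex dependence of the boundary energy on the phase gradient. Displacing each boundary point in proportion to the local phase maps the moving droplet onto a static Wulff crystal. This yields a sharp lower bound on the energy at given particle number and momentum, the droplets that attain it, and their nonlinear stability at every momentum. Their speed is bounded. For the standard quadratic energy the shape is elementary and the speed has a single maximum, $v_*\approx0.75\sqrt{n_s\chi}/R$ in two dimensions, beyond which the droplet is stable with negative effective mass. A persistent current confines a force-free droplet at any level of excitation. Under a uniform force, steady gyroscopic drift exists only below a critical force, which we find for weak currents.

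## I. Introduction

A quantum-rough superfluid edge of an insulator can advance by drawing particles along itself. In this process, known as superclimb, the edge position is conjugate to the superfluid phase [1]. Such edges are the main example of transverse quantum fluids. Their superflow and shape fluctuations are by now well understood near a straight configuration [2–4].

Kuklov, Prokof'ev, and Svistunov (KPS) [5] derived the nonlinear equations for a closed edge with line energy $\chi$ and superfluid stiffness $n_s$, and analyzed them near a circle of radius $R$. Without net circulation, they found ballistic motion at $v\ll\sqrt{n_s\chi}/R$, with a deformation proportional to $v^2$. With phase winding $M\neq0$, they found cyclotron orbits and a drift across an applied force. They noted that at higher speeds neither dynamic stability nor the quadratic form of the flow energy is guaranteed. They also suggested a three-dimensional analog.

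Here we remove the restriction to small deformations. Our results are as follows.

1. In $d=2,3$, for a general convex boundary energy, we find the exact minimum of the energy at given particle number and momentum. The minimizer is unique up to symmetries, moves rigidly, and is nonlinearly stable (Sec. III).
2. For the KPS energy we obtain the minimizer and its dispersion law in closed form (Sec. IV). In two dimensions there are no other freely translating droplets (Sec. V B).
3. For $M\ne0$ we exclude ballistic motion for all solutions, rigid or not. We also find the force at which steady drift breaks down (Sec. V).

The closest related objects are precessing solitons of easy-axis ferromagnets [6], whose walls also carry a conjugate position and phase [7]. Moving solitons of that kind have been studied numerically and by expansions [8–10]. The guiding center used in Sec. V A is the edge version of a known construction for magnetic solitons [11–13]. Our main mathematical input is the Wulff inequality in the quantitative form of Ref. [14]. We also borrow two devices from geometry: lowering the codimension of an isoperimetric problem by a projection (cf. Ref. [15]), and controlling normals with a calibrating vector field [16,17].

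## II. The model

### A. Boundary energy and tension

The droplet fills a bounded region $\Omega\subset\mathbb R^d$ with smooth boundary $\Sigma$ and outward normal $\mathbf n$. We set $\hbar$ and the bulk density to unity, so the particle number is $N=|\Omega|$. The radius of a ball of this volume is $R$. On $\Sigma$, $\nabla$ is the tangential gradient and $\Pi$ is the tangential projector. With $\mathbf p=\nabla\phi$, the boundary energy is

$$E=\oint f(|\mathbf p|)\,dS. \tag{1}$$

The KPS model is the case $d=2$ with

$$f=\chi+n_sp^2/2. \tag{2}$$

The supercurrent is $\mathbf j=f'(p)\,\mathbf p/p$, and the tension along the flow is $\tau=f-pf'$.

We assume only that *$f$ is smooth and even, $f(0)=\chi>0$, $f''>0$, and $\tau$ falls to zero at a finite or infinite $p$.* We treat $\tau$ as a function of $j=f'(p)$. Since $d\tau/dj=-p$, this function is concave and decreasing, and it vanishes at a finite current $j_c$. For Eq. (2), $\tau=\chi-j^2/2n_s$ and $j_c=\sqrt{2n_s\chi}$. A state is called subcritical if $\tau>0$ everywhere.

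Convexity of $f$ gives

$$f(|\mathbf p|)\ge\tau(|\mathbf J|)+\mathbf J\cdot\mathbf p\qquad(|\mathbf J|\le j_c), \tag{3}$$

with equality only at $\mathbf J=\mathbf j$. In particular, $f\ge\chi$ and $f\ge j_c|\mathbf p|$.

### B. Equations of motion

Let $v_n$ be the normal velocity and $U$ an external potential. The KPS Lagrangian carries over unchanged:

$$\mathcal L=\oint\phi\,v_n\,dS-E-\int_\Omega U\,d^dr. \tag{4}$$

Extend $\phi$ off $\Sigma$ with zero normal derivative. The first term then equals $-\int_\Omega\partial_t\phi\,d^dr$, up to a total time derivative. A normal displacement $h$ at fixed $\phi$ changes $E$ by $\oint h\mathcal H\,dS$, where $\mathcal H=f\,\nabla\cdot\mathbf n-\mathbf j\cdot(\mathbf p\cdot\nabla)\mathbf n$. Hence

$$v_n+\nabla\cdot\mathbf j=0,\qquad D_t\phi=-\mathcal H-U, \tag{5}$$

where $D_t$ follows the normal trajectories. In two dimensions $\mathcal H=\kappa\tau$, with $\kappa$ the curvature, and these are the two equations of Ref. [5]. They conserve $N$ and $E+\int_\Omega U\,d^dr$. All dynamical statements below concern smooth solutions, for as long as they exist.

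### C. Momentum

The tangential part of $(\mathbf j\cdot\nabla)\mathbf p$ is $\nabla f$, and its normal component is $-\mathbf p\cdot(\mathbf j\cdot\nabla)\mathbf n$. Equations (5) therefore imply

$$(D_t\phi+U)\,\mathbf n+v_n\mathbf p=\nabla\cdot(f\Pi-\mathbf j\otimes\mathbf p). \tag{6}$$

In two dimensions the right-hand side is $\partial_l(\tau\mathbf t)$, where $l$ is the counterclockwise arc length and $\mathbf t$ is the unit tangent.

For a single-valued phase, define

$$\mathbf P=\oint\phi\,\mathbf n\,dS=\int_\Omega\nabla\phi\,d^dr .$$

Differentiating the volume integral and using Eq. (6), we get

$$\dot{\mathbf P}=\oint(\mathbf n\,D_t\phi+v_n\mathbf p)\,dS=-\int_\Omega\nabla U\,d^dr. \tag{7}$$

A rigidly moving state, $\phi=\phi_0(\mathbf r-\mathbf vt)-\mu t$, has $v_n=\mathbf v\cdot\mathbf n$ and $D_t\phi=-\mu-\mathbf v\cdot\mathbf p$. At $U=0$, Eqs. (5) for such a state are exactly the conditions that $E-\mu N-\mathbf v\cdot\mathbf P$ be stationary.

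## III. The moving droplet as a Wulff crystal

In this section $U=0$ and the phase is single-valued. The region $\Omega$ may have holes and several components.

### A. Shear map and energy bound

Fix a vector $\mathbf u$ and map the boundary by

$$\mathbf X=\mathbf r+\mathbf u\,\phi(\mathbf r). \tag{8}$$

The Jacobian of this map, extended to $\Omega$, is $1+\mathbf u\cdot\nabla\phi$. The vector area element of the image of $\Sigma$ is $\boldsymbol\nu\,dS$, where

$$\boldsymbol\nu=(1+\mathbf u\cdot\mathbf p)\,\mathbf n-(\mathbf u\cdot\mathbf n)\,\mathbf p .$$

The image may intersect itself. Let $w(\mathbf X)$ be the integer number of times it winds around the point $\mathbf X$. For any smooth field $\mathbf Y$, Gauss's theorem and a change of variables give

$$\oint\mathbf Y(\mathbf X)\cdot\boldsymbol\nu\,dS=\int w\,\mathrm{div}\,\mathbf Y\,d^dX,\qquad \int w\,d^dX=N+\mathbf u\cdot\mathbf P. \tag{9}$$

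Now introduce the body

$$W=\{\mathbf Y:\ |\mathbf u\times\mathbf Y|\le j_c,\ \ |\mathbf Y|\le\tau(|\mathbf u\times\mathbf Y|)\}. \tag{10}$$

It is centrally symmetric. It is also convex, because $\tau$ is concave and decreasing. For $\mathbf Y\in W$, put $\mathbf J=(\mathbf Y\cdot\mathbf n)\mathbf u-(\mathbf u\cdot\mathbf n)\mathbf Y$. This vector equals $\mathbf n\times(\mathbf u\times\mathbf Y)$, so $|\mathbf J|\le|\mathbf u\times\mathbf Y|$. By Eq. (3),

$$\mathbf Y\cdot\boldsymbol\nu=\mathbf Y\cdot\mathbf n+\mathbf J\cdot\mathbf p\le\tau(|\mathbf J|)+\mathbf J\cdot\mathbf p\le f. \tag{11}$$

The crystal surface energy of a set $G$ is $S_W(G)=\sup\int_G\mathrm{div}\,\mathbf Y\,d^dX$, taken over smooth compactly supported fields with values in $W$. Put $\gamma=(d-1)/d$. Theorem 1.1 of Ref. [14] states that every set of finite perimeter and finite nonzero volume obeys

$$S_W(G)\ge d\,|W|^{1/d}|G|^\gamma\,[1+c_d\,A(G)^2]. \tag{12}$$

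Here $c_d>0$ depends only on $d$. The asymmetry $A(G)$ is the least value of $|G\,\triangle\,G'|/|G|$ over translated dilates $G'$ of $W$ with $|G'|=|G|$.

Let $G_k=\{w\ge k\}$ and $G_{-k}=\{w\le-k\}$ for $k\ge1$. By the coarea formula, the supremum of $\int w\,\mathrm{div}\,\mathbf Y\,d^dX$ over the same fields equals $\sum_kS_W(G_k)$. Equations (9), (11), and (12) then give

$$E\ge\sum_kS_W(G_k)\ge d\,|W|^{1/d}\sum_k|G_k|^\gamma. \tag{13}$$

Since $\gamma<1$ and $\sum_k|G_k|=\int|w|\,d^dX$, we arrive at our main inequality. *For every shape, every single-valued phase, and every $\mathbf u$,*

$$\boxed{\,E\ \ge\ d\,|W|^{1/d}\,|N+\mathbf u\cdot\mathbf P|^{(d-1)/d}\,} \tag{14}$$

### B. Droplets attaining the bound

The function $j/\tau(j)$ increases from $0$ to $\infty$ on $[0,j_c)$. Let $g$ be its inverse. Then $g'=\tau^2/f$, which is positive and decreasing.

Take $\mathbf u=u\hat{\mathbf x}$ with $u>0$, and let $\rho$ be the distance from the $x$ axis. For a scale $\lambda>0$ and $0\le\alpha\le\pi$, set

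$$\begin{aligned}
j&=g(u\sin\alpha), & \rho&=\lambda\tau(j)\sin\alpha=\lambda j/u,\\
x&=\lambda\int_\alpha^{\pi/2}g'(u\sin\alpha')\sin\alpha'\,d\alpha', & \phi&=[\lambda\tau(j)\cos\alpha-x]/u .
\end{aligned} \tag{15}$$

This meridian has line element $dl=\lambda g'\,d\alpha$, and its normal makes the angle $\alpha$ with $\hat{\mathbf x}$. Reflecting it ($d=2$) or rotating it ($d=3$) produces a smooth convex droplet.

Let $p$ be the gradient for which $f'(p)=j$. We have $dj=ug'\cos\alpha\,d\alpha$, $d\tau=-p\,dj$, and $\tau=g'(1+pu\sin\alpha)$. Therefore

$$u\,d\phi=\lambda\,[-pug'\cos^2\alpha-\tau\sin\alpha+g'\sin\alpha]\,d\alpha=-up\,dl .$$

The phase in Eq. (15) thus carries precisely the current $j$, directed toward the front. In vector form,

$$\mathbf j=\tau\,\Pi\mathbf u,\qquad \mathbf X=\lambda\tau\,\mathbf n. \tag{16}$$

It follows that the shear maps $\Sigma$ one-to-one onto the boundary of $\lambda W$. For $\mathbf Y=\mathbf X/\lambda$ we have $\mathbf J=\mathbf j$, so Eq. (11) is an equality. Equation (9) then yields

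$$N+uP=\lambda^d|W|,\qquad E=d\,\lambda^{d-1}|W|, \tag{17}$$

and the bound (14) is attained.

The difference between the two sides of Eq. (14) is therefore at its minimum, and its first variation vanishes. This variation is that of $E-\mu N-\mathbf v\cdot\mathbf P$, with

$$\mu=(d-1)/\lambda,\qquad \mathbf v=(d-1)\,\mathbf u/\lambda. \tag{18}$$

By Sec. II C, *the droplet (15), moving with velocity $\mathbf v$, solves Eqs. (5) exactly.* Its largest current is $g(u)<j_c$, so it is subcritical for every $u$. At $u=0$ it is a ball at rest.

### C. Stability and uniqueness

Keep $\mathbf u$ fixed. For an arbitrary state with $N+\mathbf u\cdot\mathbf P>0$, define $\lambda$ and $\delta\ge0$ by

$$N+\mathbf u\cdot\mathbf P=\lambda^d|W|,\qquad E=(1+\delta)\,d\,\lambda^{d-1}|W|. \tag{19}$$

Both are constants of motion, and $\delta$ is small for initial data near the solution (15).

To measure the distance from that solution, choose a center $\mathbf X_0$. Let $\mathbf m$ be the unit vector along $\mathbf X-\mathbf X_0$, and define $b$ by $\mathbf X-\mathbf X_0\in b\lambda\,\partial W$. Let $\mathbf r_*(\mathbf m)$, $\phi_*(\mathbf m)$, and $\mathbf p_*(\mathbf m)$ be the position, phase, and phase gradient at the point of the solution (15) with normal $\mathbf m$. The local deviation is

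$$\Lambda=\min(|b-1|,1)+|\mathbf n-\mathbf m|+|\mathbf p-\mathbf p_*(\mathbf m)|. \tag{20}$$

We claim that *for small $\delta$, at every time there is a center $\mathbf X_0$ such that*

$$\oint\Lambda\,dS\le C\lambda^{d-1}\delta^{1/4}. \tag{21}$$

Here and below, $C$ and $c$ are positive constants depending only on $f$, $u$, and $d$.

We first locate the sheared droplet. Write $\mathcal V=\lambda^d|W|$, and let $a$ be the largest of the volumes $|G_k|$. Equation (13) says that $\sum|G_k|^\gamma\le(1+\delta)\mathcal V^\gamma$. Consequently,

$$\mathcal V\le\sum|G_k|\le a^{1/d}(1+\delta)\mathcal V^\gamma .$$

These two inequalities give $a=\mathcal V[1+O(\delta)]$ and leave a total volume $O(\delta)\mathcal V$ for all the other sets. Since $\int w\,d^dX>0$ and the sets are nested, the largest one is $G_1$. Applying Eq. (12) to it, with $S_W(G_1)\le E$, we find a center for which

$$\int|w-\mathbf 1_{\mathbf X_0+\lambda W}|\,d^dX\le C\lambda^d\sqrt\delta. \tag{22}$$

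Next, let $\mathbf Y_0=\tau_*\mathbf m$ be the point of $\partial W$ in the direction $\mathbf m$. Choose a smooth cutoff $0\le\psi(b)\le1$ supported in $[1/2,2]$, with $\psi(1)=1$ and $1-\psi\ge c\min[(b-1)^2,1]$. Use the field $\mathbf Y=\psi\mathbf Y_0$ in Eq. (9). Its divergence is at most $C/\lambda$ in magnitude, and its flux out of $\mathbf X_0+\lambda W$ is $d\lambda^{d-1}|W|$. Equations (19) and (22) thus give

$$\oint(f-\mathbf Y\cdot\boldsymbol\nu)\,dS\le C\lambda^{d-1}\sqrt\delta .$$

With $\mathbf J$ built from $\mathbf Y_0$, the integrand is

$$(1-\psi)f+\psi\Big\{[f-\mathbf J\cdot\mathbf p-\tau(|\mathbf J|)]+[\tau(|\mathbf J|)-\tau_*]+\tau_*(1-\mathbf m\cdot\mathbf n)\Big\}. \tag{23}$$

Every term is nonnegative. Because $|\mathbf J|\le g(u)<j_c$ and $f''>0$, the first square bracket is at least $c\min(\Delta,\Delta^2)$. Here $\Delta$ is the distance from $\mathbf p$ to the gradient that carries the current $\mathbf J$. That gradient lies within $C|\mathbf n-\mathbf m|$ of $\mathbf p_*$, by Eq. (16). The last term is at least $c|\mathbf n-\mathbf m|^2$. Where $\psi<1/2$, the first term alone exceeds $c(1+|\mathbf p|)$.

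The integrand is therefore at least $c\min(\Lambda,\Lambda^2)$. The area of $\Sigma$ is at most $E/\chi$, so the Cauchy–Schwarz inequality proves Eq. (21).

To return to the physical shape, put $\Phi=\psi(b)\phi_*(\mathbf m)$. Let $B(b)$ be a smooth monotone function that equals $b-1$ near $b=1$ and is constant for $|b-1|\ge1/2$. The tangential gradients of $\lambda B$ and $\phi-\Phi$ are affine in $\mathbf p$, with bounded coefficients that are Lipschitz in $\mathbf X/\lambda$ and $\mathbf n$. They vanish when $\Lambda=0$, since both functions are constant on the solution (15). Hence both gradients are bounded by $C\Lambda$. This has two consequences.

First, if $\delta=0$, then $\Lambda\equiv0$ and $\phi-\Phi$ is locally constant. Each component of $\Sigma$ is then a translated copy of the solution (15). Each copy contributes $\lambda^d|W|$ to $N+\mathbf u\cdot\mathbf P$, so there is only one. *Equality in Eq. (14) singles out the droplet (15), up to a translation and a constant phase.*

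Second, consider a connected edge in two dimensions with initial data near the solution (15). By Eq. (21), $\lambda B$ and $\phi-\Phi$ vary along the edge by at most $C\lambda\delta^{1/4}$. The mean of $|B|$ is $O(\delta^{1/4})$, because the perimeter is at least $2\pi R\ge c\lambda$. Since $\mathbf r=\mathbf X-\mathbf u\phi$, *the position and phase stay uniformly within $C\lambda\delta^{1/4}$ of $\mathbf r_*(\mathbf m)$ and $\phi_*(\mathbf m)$, up to a translation and a constant phase.* In three dimensions thin filaments cost arbitrarily little energy, and we claim stability only in the sense of Eq. (21).

### D. Dispersion law and speed limit

Both $N$ and $P$ scale as $\lambda^d$, so the ratio $P/N$ is a continuous function of $u$ alone. It vanishes at $u=0$.

This function is one-to-one. Indeed, if two values of $u$ gave the same ratio, the two droplets could be scaled to the same $N$ and $P$. Both would minimize $E$ at these values, so by uniqueness they would coincide. But their largest currents $g(u)$ differ.

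To examine $u\to\infty$, let $\mathcal N(u)$ be the volume of the droplet at $\lambda=1$. Its transverse radius is below $j_c/u$. Its half-length obeys

$$u\,x_{\max}=\int_0^{\pi/2}s\,g'(s)\big|_{s=u\sin\alpha}\,d\alpha\to0 ,$$

because $sg'(s)\le2[g(s)-g(s/2)]$ is bounded and tends to zero. Hence $u^d\mathcal N\to0$. Rescaling the transverse directions in Eq. (10) shows that $u^{d-1}|W|$ tends to $c_\infty=2\int_{|\mathbf J|<j_c}\tau\,d^{d-1}J>0$. Equations (17) and (18) now give

$$\frac PN=\frac1u\Big(\frac{|W|}{\mathcal N}-1\Big)\to\infty,\qquad vN^{1/d}=(d-1)\,u\,\mathcal N^{1/d}\to0. \tag{24}$$

Thus *every pair $(N,P)$ occurs exactly once in the family (15), and the energy of that member is the minimum $\mathcal E(N,P)$ over all states with single-valued phase.* The velocity is $v=\partial\mathcal E/\partial P$. It vanishes at both ends of the family, so it has a finite maximum $v_*\propto1/R$ for every admissible $f$.

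At small $u$, Eq. (16) gives $\phi\simeq\chi ux/n_s$, with $n_s=f''(0)$. The effective mass is then $P/v=NR/[(d-1)n_s]$. This equals the KPS value $\pi R^3/n_s$ for $d=2$, and $2\pi R^4/3n_s$ for $d=3$. At large $P$, the energy $\mathcal E\simeq d\,c_\infty^{1/d}P^{(d-1)/d}$ becomes independent of $N$.

## IV. Explicit solution for the quadratic energy

For Eq. (2) we set $\chi=n_s=1$. This measures $\phi$ and $M$ in units of $\sqrt{\chi/n_s}$, velocities in units of $\sqrt{n_s\chi}$, and energies and forces in units of $\chi$.

Define $\eta$ by $e^{2\eta}=1+2u^2$, so that $u^2=e^\eta\sinh\eta$. With $q=\rho^2/\lambda^2$, we have $\tau=1-u^2q/2$ and

$$\tau^2\cos^2\alpha=\tau^2-q=u^{-4}\big[(1+u^2-u^4q/2)^2-e^{2\eta}\big].$$

The substitution $1+u^2-u^4q/2=e^\eta\cosh\xi$ turns $dx=-\tan\alpha\,d\rho$ into $dx=\lambda\,d\xi/u^2$. For $|\xi|\le\eta$, the solution is therefore

$$x=\frac{\lambda\xi}{u^2},\qquad \rho^2=\frac{2\lambda^2e^\eta}{u^4}(\cosh\eta-\cosh\xi),\qquad \phi=\frac{\lambda}{u^3}(e^\eta\sinh\xi-\xi). \tag{25}$$

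The profile is the same in both dimensions. Its largest current is $j_c\sqrt{\tanh(\eta/2)}$, and its width-to-length ratio is $(e^\eta-1)/\eta$. For a slow two-dimensional droplet this ratio is $1+v^2R^2/2$, which reproduces the deformation found by KPS.

Let $\omega_d$ be the volume of the unit ball, and put

$$I_k=\int_{-\eta}^{\eta}(\cosh\eta-\cosh\xi)^{(d-1)/2}\cosh(k\xi)\,d\xi .$$

Integrating the cross section $\omega_{d-1}\rho^{d-1}$ over $x$ and over $x+u\phi$ gives the complete dispersion law:

$$N=\omega_{d-1}(2e^\eta)^{\frac{d-1}2}\frac{\lambda^dI_0}{u^{2d}},\qquad P=\frac Nu\Big(\frac{e^\eta I_1}{I_0}-1\Big),\qquad \mathcal E=\frac{d\,Ne^\eta I_1}{\lambda I_0}. \tag{26}$$

From Eq. (18), the speed is given by

$$(vR)^2=\frac{8e^{-\eta}}{\pi k^2}\big[(2-k^2)\mathsf K(k)-2\mathsf E(k)\big],\quad k^2=1-e^{-2\eta}\qquad(d=2), \tag{27}$$

$$(vR)^3=24\,e^{-\eta/2}\,\frac{\eta\cosh\eta-\sinh\eta}{\sinh^{3/2}\eta}\qquad(d=3), \tag{28}$$

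where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals.

The speed has exactly one maximum. By Eqs. (18) and (26), $Z\equiv(vR)^d$ is proportional to $e^{-\eta/2}I_0/\sinh^{d/2}\eta$. The factor $I_0/\sinh^{d/2}\eta$ is a constant times the Legendre function $P^{-d/2}_{-1/2}(\cosh\eta)$ (Ref. [18], formula 8.715.1). Legendre's equation then takes the form

$$\frac{d}{d\eta}\Big(u^2\frac{dZ}{d\eta}\Big)=\frac{(d^2-2u^2)\,e^\eta}{4\sinh\eta}\,Z. \tag{29}$$

So $u^2\,dZ/d\eta$ starts from zero, rises until $2u^2=d^2$, and falls thereafter. Since $Z\to0$ at large $\eta$, it changes sign exactly once.

Evaluating Eqs. (27) and (28) and restoring units, we find

$$v_*\approx0.75\,\frac{\sqrt{n_s\chi}}R\quad(d=2),\qquad v_*\approx1.73\,\frac{\sqrt{n_s\chi}}R\quad(d=3). \tag{30}$$

The maxima lie at $\eta\approx1.3$ and $\eta\approx1.7$, respectively. The two-dimensional droplet is then about twice as wide as it is long, and its largest current is about $0.76j_c$.

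Each speed below $v_*$ belongs to two droplets. The flatter one slows down as it gains momentum. Despite this negative effective mass, it is stable by Sec. III C.

## V. Effect of a persistent current

We now take $d=2$ and a single edge of length $\ell$, with $\oint d\phi=2\pi M$, in the potential $U=-Fy$. The symbols $p$ and $j$ denote signed components along $\mathbf t$.

### A. Guiding center

In this subsection $f$ is general. Integration by parts turns the momentum into $\mathbf P=\hat{\mathbf z}\times\oint\mathbf r\,d\phi$, which remains meaningful at $M\ne0$. Equation (7) still holds, because

$$\frac d{dt}\oint\mathbf r\,d\phi=\oint(v_np\,\mathbf n-\mathbf t\,D_t\phi)\,dl .$$

For $M\neq0$, every solution therefore obeys

$$\mathbf R_g\equiv\frac1{2\pi M}\oint\mathbf r\,d\phi,\qquad \dot{\mathbf R}_g=v_H\hat{\mathbf x},\qquad v_H=\frac{FN}{2\pi M}. \tag{31}$$

The KPS drift velocity is thus exact for the point $\mathbf R_g$. The question is whether the droplet stays near this point.

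Let $\bar{\mathbf r}=\ell^{-1}\oint\mathbf r\,dl$. The mean arc distance from any edge point to the others is $\ell/4$, so the whole droplet lies within $\ell/4$ of $\bar{\mathbf r}$. Also, Eq. (3) gives $\ell\le E/\chi$ and $\oint|d\phi|\le E/j_c$. Hence every point of the droplet satisfies

$$|\mathbf r-\mathbf R_g|\le\frac E{4\chi}\Big(1+\frac E{2\pi|M|j_c}\Big). \tag{32}$$

At $F=0$, both $E$ and $\mathbf R_g$ are conserved. *A free droplet with $M\neq0$ never leaves a fixed disk, however strongly it is deformed.* At $F\ne0$, the droplet can draw energy from the potential, and further analysis is needed.

### B. Rigidly translating states

From here on we use Eq. (2), with $\chi=n_s=1$. Suppose the edge moves rigidly along $x$ with velocity $v>0$.

The continuity equation gives $j=-vy+j_0(t)$. The winding number fixes $j_0$, which we absorb into the origin of $y$. The phase profile is then rigid up to an additive function of time, and Eq. (5) makes this function linear, $-\mu t$.

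Let $\theta$ be the angle between $\mathbf t$ and $\hat{\mathbf x}$. The $x$ component of Eq. (6) integrates at once, and we integrate the $y$ component around the edge. The results are

$$\tau\cos\theta=Q(y)\equiv Q_0-\mu y-\tfrac12Fy^2,\qquad FN=2\pi Mv, \tag{33}$$

where $\tau=1-v^2y^2/2$.

Conversely, take a smooth simple closed curve that obeys the first relation and has isolated horizontal tangents, and give it the phase gradient $p=-vy$. It solves Eqs. (5), because the $x$ component of Eq. (6) is then $n_x$ times the equation for $D_t\phi$.

Consider subcritical states with $|F|<v^2$. Let the edge span the heights $y=y_-+hs$, with $0\le s\le1$. At the bottom $\cos\theta=1$, and at the top $\cos\theta=-1$. The functions $\tau\mp Q$ are concave quadratics, so

$$\tau-Q=a_1v^2h^2\,s(1+\beta_1-s),\qquad \tau+Q=a_2v^2h^2(1-s)(s+\beta_2), \tag{34}$$

with $a_{1,2}=(1\mp F/v^2)/2$ and $\beta_{1,2}>0$. Their sum $2\tau$ must have the maximum $2$ on the real line. This fixes the height:

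$$v^2h^2=\frac8{1+2(a_1\beta_1+a_2\beta_2)+(a_1\beta_1-a_2\beta_2)^2}. \tag{35}$$

The slope follows from $\tan^2(\theta/2)=(\tau-Q)/(\tau+Q)$. The zeros at $s=0,1$ are simple, so the curvature there is finite and nonzero. The edge consists of an ascending and a descending arc with equal horizontal displacements. It closes if and only if $\int\cot\theta\,dy=0$.

Using $2\cot\theta=\cot(\theta/2)-\tan(\theta/2)$, we write this condition as

$$\frac{a_1}{a_2}=\frac{\mathcal J(\beta_2,\beta_1)}{\mathcal J(\beta_1,\beta_2)},\qquad \mathcal J(\beta,\beta')=\int_0^1\!\sqrt{\frac{s(1+\beta-s)}{(1-s)(s+\beta')}}\,ds. \tag{36}$$

The resulting curve is simple, because $Q$ changes sign only once. Its area is

$$N=h^2\int_0^1s\Big(\tan\frac\theta2-\cot\frac\theta2\Big)ds\le h^2\sqrt{\mathcal J(\beta_1,\beta_2)\mathcal J(\beta_2,\beta_1)}\le2h^2. \tag{37}$$

The last step uses $\mathcal J(\beta,\beta')\le2\sqrt{(1+\beta)/(1+\beta')}$. Equations (34)–(37) give all subcritical drifting states with $|F|<v^2$, at any deformation.

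At $F=0$, subcriticality is automatic. Equation (33) gives $M=0$, so $j$ vanishes somewhere, and there $\tau=1$. If $\tau$ vanished at a level $y_1$, then $Q$ would vanish there too, leaving $\cos\theta=2\mu/[v^2(y+y_1)]$. A bounded function of this form cannot take both values $\pm1$ on an interval.

Moreover, $\mathcal J$ increases strictly with its first argument and decreases strictly with its second. At $F=0$, Eq. (36) therefore forces $\beta_1=\beta_2=\beta$. Up to scale, there is then exactly one solution for each value of the largest current, $vh/2=j_c/\sqrt{1+2\beta}$. The family (25) covers the same range of currents. *The droplets (25) are thus the only freely translating droplets of the KPS model.*

### C. Critical force

Take $M,F>0$. We consider weak persistent currents, $M/R\to0$ in our units, which is the regime of Ref. [5]. Setting $v_H=v_*$ defines, in the original units,

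$$F_c=\frac{2Mv_*}{R^2}\approx1.5\,\frac{M\sqrt{n_s\chi}}{R^3}. \tag{38}$$

We prove two statements.

*(a) For any $\epsilon>0$ and sufficiently small $M/R$, no subcritical droplet translates rigidly when $F\ge(1+\epsilon)F_c$.*

*(b) For any fixed $F/F_c\in(0,1)$ and sufficiently small $M/R$, a rigidly drifting subcritical droplet exists. In addition, an open set of initial states stays at all times within a bounded distance of a point moving with velocity $v_H$.*

To prove (a), suppose there is a sequence of such states with $M/R\to0$. By Eq. (31) they have $v=v_H\ge(1+\epsilon)v_*$. Then $F/v^2=2M/(vR^2)\to0$, so Sec. V B applies and $a_{1,2}\to1/2$.

Since $v^2N$ is bounded below, Eqs. (35) and (37) keep $\beta_1$ and $\beta_2$ bounded. Pass to a convergent subsequence. By dominated convergence, $\mathcal J$ and $v^2N$ are continuous for $\beta_{1,2}\ge0$. The limit therefore has $\beta_1=\beta_2$. It is either a droplet (25), for which $v\le v_*$, or the point $\beta=0$, for which $v^2N=0$. Both cases contradict $v\ge(1+\epsilon)v_*$.

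For (b), the ratio $a_1/a_2$ is prescribed and tends to 1. Take a compact interval of positive $\beta$ on which the ballistic value of $vR$ passes from $v_*R$ to a value below $v_HR$. By the monotonicity of $\mathcal J$, Eq. (36) has a unique continuous root $\beta_2(\beta_1)$ on this interval, and this root tends uniformly to $\beta_1$. The intermediate value theorem then supplies a solution with $v^2N=\pi(v_HR)^2$. By Eq. (33), its winding number is the prescribed $M$.

It remains to treat nonsteady states. Write $\phi=\tilde\phi+2\pi Ml/\ell$, where $\tilde\phi$ is single-valued. Its energy and momentum are

$$\tilde E=E-2\pi^2M^2/\ell,\qquad \tilde{\mathbf P}=2\pi M\,\hat{\mathbf z}\times(\mathbf R_g-\bar{\mathbf r}).$$

The bound of Sec. III applies to $\tilde\phi$ and gives

$$\mathcal E\big(N,\,2\pi M|\mathbf R_g-\bar{\mathbf r}|\big)\le E-2\pi^2M^2/\ell. \tag{39}$$

This is a finite-amplitude bound on the cyclotron radius.

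Let $y_c$ be the height of the center of mass. Both $E-FNy_c$ and $y_g$ are conserved, and hence so is

$$\mathcal C=E-FN(y_c-y_g)=E-v_H\tilde P_x-FN(y_c-\bar y).$$

Because $|y_c-\bar y|\le E/4$, the last term is at most $\sigma E$ in magnitude, with $\sigma=\pi Mv_H/2$.

Let $P_*$ be the momentum at which $v=v_*$, and let $\mathcal E_*=\mathcal E(N,P_*)$. If $E$ ever equaled $\mathcal E_*$, Eq. (39) would give $|\tilde{\mathbf P}|\le P_*$, and hence $\mathcal C\ge(1-\sigma)\mathcal E_*-v_HP_*$. Therefore any initial state with

$$E<\mathcal E_*,\qquad \mathcal C<(1-\sigma)\mathcal E_*-v_HP_* \tag{40}$$

keeps $E<\mathcal E_*$ at all times. By Eq. (32), it follows $\mathbf R_g$ at a bounded distance.

The conditions (40) are open, so we need only exhibit one state that meets them. Take the droplet (25) with velocity $v_H$ and momentum $P_1<P_*$, and add $2\pi Ml/\ell$ to its phase. By symmetry $y_c=\bar y$, so

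$$\mathcal C=\mathcal E(N,P_1)-v_HP_1+2\pi^2M^2/\ell .$$

Without the terms containing $M$, the two inequalities hold with the margins $\mathcal E_*-\mathcal E(N,P_1)$ and $\int_{P_1}^{P_*}(v-v_H)\,dP$. At fixed $F/F_c$, both margins are positive multiples of $R$. The terms containing $M$ are smaller by a factor $O(M/R)$. This completes the proof of (b).

## VI. Conclusions and Outlook

A moving superclimbing droplet is a Wulff crystal sheared by its own superfluid phase. The resulting inequality (14) determines the shape, dispersion law, and stability of the droplet at all momenta, in two and three dimensions. The ballistic solution of KPS is the low-momentum end of this family. The velocity scale at which their expansion fails marks a true speed limit for the family, but not an instability. The same speed sets the critical force for steady gyroscopic drift.

The existence of a speed limit and the stability of the whole family hold for every boundary energy in the class of Sec. II A. The numbers in Eqs. (30) and (38) are specific to the quadratic energy. For another $f$, the shape and $v_*$ follow from the single quadrature (15).

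These results belong to classical boundary hydrodynamics. They do not include quantum phase slips, which will matter as the current approaches $j_c$. Nor do they describe droplets thinner than the edge itself. In two dimensions, breakup into fragments of opposite winding would leave the class of states covered by Eq. (14). We have not proved that solutions remain smooth indefinitely. Above $F_c$ we have excluded only rigid subcritical drift, and the unsteady motion that replaces it remains to be determined.
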